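\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\al{\alpha}\def\bt{\beta}\def\e{\varepsilon}\def\lm{\lambda}
\def\d{\partial}\def\la{\langle}\def\ra{\rangle}\def\ot{\otimes}
\def\g{\mathfrak g}\def\k{\mathfrak k}\def\p{\mathfrak p}
\def\h{\mathfrak h}\def\n{\mathfrak n}\def\so{\mathfrak{so}}
\def\bc{\mathbb C}\def\G{\mathcal G}\def\M{\mathcal M}\def\P{\mathcal P}
\def\N{\mathcal N}\def\O{\mathcal O}\def\L{\mathcal L}
\def\ad{\operatorname{ad}}\def\tr{\operatorname{tr}}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\title{\bf Integrability of $\sigma$-models with a chiral current of higher spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We give a necessary and sufficient condition for a $\sigma$-model, with arbitrary Riemannian target and Wess-Zumino term, to have a Lax pair with a simple pole of the kind found in the bi-Yang-Baxter model. It follows that a single non-trivial chiral current forces the existence of a Lax pair with spectral parameter.
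\end{abstract}

\section{Introduction}

Let $M$ be a connected Riemannian manifold with Levi-Civita connection $\nabla^0$ and a closed 3-form $H$. Define $T$ by $\la T(a,b),c\ra=H(a,b,c)$, and put $\nabla=\nabla^0+\frac12T$, $\nabla'=\nabla^0-\frac12T$. The $\sigma$-model with this target has the field equation
\be \nabla_-\d_+X=0,\qquad \d_\pm=\d_\tau\pm\d_\sigma.\label{FE}\ee
A \emph{Lax pair} is a pair of Lie algebra valued 1-forms $\al,\bt$ on $M$ such that $L_+=\al(\d_+X)$ and $L_-=\bt(\d_-X)$ satisfy
\be \d_+L_--\d_-L_++[L_+,L_-]=0\label{ZC}\ee
on all solutions of \eqref{FE}.

Our starting point is the bi-Yang-Baxter model on a simple compact group with Lie algebra $\G$,
\[ S(g)=\int\bigl(g^{-1}\d_+g,(1-\eta_L\mathsf R_g-\eta_R\mathsf R)^{-1}g^{-1}\d_-g\bigr)_\G .\]
Here $\mathsf R$ is a Yang-Baxter operator and $\mathsf R_g={\rm Ad}_{g^{-1}}\mathsf R\,{\rm Ad}_g$. Klim\v c\'{\i}k \cite{K14} found its Lax pair with spectral parameter. His proof uses two equations for the currents $J_\pm=\mp(1\pm\eta_L\mathsf R_g\pm\eta_R\mathsf R)^{-1}g^{-1}\d_\pm g$, one of which is
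\be \d_-J_++[a_-,J_+]=0,\label{half}\ee
with $a_-=\frac12(1+\eta_L^2-\eta_R^2)J_--\eta_R\mathsf RJ_-$. At one value of the spectral parameter, $L_+$ has a simple pole with residue proportional to $J_+$, while $L_-$ is regular.

This result has been extended many times. Hamiltonian integrability was proved in \cite{DLMV}, and a Wess-Zumino term and further parameters were added in \cite{DHKM,K19}. Four-dimensional Chern-Simons theory \cite{CY} gives much larger families, with an arbitrary rational twist function \cite{LV} or a spectral curve of higher genus \cite{Der}. In all these works the target is built from prescribed algebraic data. For a general target, Mohammedi \cite{Moh} wrote the overdetermined non-linear system that a Lax pair must satisfy, and solved it in examples.

How much of the algebraic structure is needed? Equation \eqref{half} makes every invariant polynomial of $J_+$ a chiral current, and the passage from a Lax pair to such currents is well understood \cite{EHMM,LMV}. We prove the converse.
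\begin{itemize}
\item On any target, an equation of the form \eqref{half} suffices for a Lax pair with spectral parameter, provided that the values of $J_+$ fill a simple compact algebra of rank at least two. Neither a Yang-Baxter operator nor a second current is needed. More generally, $J_+$ may take values in the tangent space of a symmetric space. In rank one and dimension at least three there is exactly one more condition (Theorem~\ref{T1}).
\item The Lie algebra need not be given in advance. One chiral current, polynomial in $\d_+X$ and not a polynomial in the partial energy-momentum tensors, already gives a Lax pair with spectral parameter (Theorem~\ref{T2}). This is a classical relative of Parke's theorem on factorized scattering \cite{Par}.
\item If the holonomy of $\nabla$ is that of an irreducible symmetric space of rank at least two, the conserved charges are in involution. For real-analytic targets the spectral parameter then lives on a compact Riemann surface (Theorem~\ref{T3}).
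\end{itemize}

In Section 2 we show that the Lax pairs of any $\sigma$-model carry a canonical flow. In Section 3 we start this flow from a pole, as one does for Nahm's equations, and obtain the spectral parameter from its time. Section 4 treats the $r$-matrix, and Section 5 lists what remains open.

\section{A flow on Lax pairs}

The subscripts $a,b,c,d,i,j$ denote evaluation on tangent vectors. Repeated ones are summed over an orthonormal frame. Let $R_{ab,cd}=\la R(a,b)c,d\ra$ be the curvature of $\nabla$, so that
\[R_{ab,cd}=R^0_{ab,cd}+\tfrac12(\nabla^0_aH_{bcd}-\nabla^0_bH_{acd})+\tfrac14(H_{aci}H_{bdi}-H_{adi}H_{bci}).\]
Together with $dH=0$ this gives the standard identities
\be R'_{ab,cd}=R_{cd,ab},\qquad R_{ba,cd}+R_{bc,da}+R_{bd,ac}=\nabla_bH_{acd}.\label{RR}\ee
Every closed 2-form $\omega$ satisfies
\be \nabla_c\omega_{ab}-\nabla_b\omega_{ac}+H_{cbj}\omega_{aj}=\nabla'_a\omega_{cb},\label{Bi}\ee
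as one checks on coordinate fields, where $\nabla'_ab=\nabla_ba$. The same holds for the curvature of a connection, with gauge covariant derivatives.

For arbitrary Lie algebra valued 1-forms $\al,\bt$, let $A,B$ be their curvatures and put
\[\psi=\al-\bt,\qquad D=\nabla+\ad\bt,\qquad D'=\nabla'+\ad\al.\]
The left side of \eqref{ZC} equals $\e(\d_+X,\d_-X)-\psi(\nabla_-\d_+X)$, where
\be \e_{ab}=\nabla'_a\bt_b-\nabla_b\al_a+[\al_a,\bt_b]=B_{ab}-D_b\psi_a=A_{ab}-D'_a\psi_b.\label{eps}\ee
The first derivatives of a solution at a point are arbitrary. Hence $(\al,\bt)$ is a Lax pair if and only if $\e=0$ (cf.\ \cite{Moh}).

Let $d\e$ be the exterior $D$-derivative of $\e$ in its second slot, and $d'\e$ its exterior $D'$-derivative in the first slot. Equation \eqref{Bi} and the Ricci identity for $\psi$ give
\be (d\e)_{a;cb}=D'_aB_{cb}+R_{cb,aj}\psi_j,\qquad
(d'\e)_{ca;b}=-D_bA_{ca}+R_{bj,ca}\psi_j.\label{de}\ee
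The second formula follows from the first by \eqref{RR} and the symmetry
\be \al\leftrightarrow\bt,\quad \nabla\leftrightarrow\nabla',\quad H\to-H,\quad\psi\to-\psi,\quad\e_{ab}\to-\e_{ba}.\label{sym}\ee

\begin{lemma}\label{L1}
Let $\al,\bt$ depend on a parameter $s$ according to
\be \dot\al_a=[\psi_i,A_{ia}],\qquad \dot\bt_b=[\psi_i,B_{ib}].\label{flow}\ee
Then $\e$ satisfies the homogeneous linear equation
\be \dot\e_{ab}=[\e_{ib},A_{ia}]-[\e_{ai},B_{ib}]+[\psi_i,(d\e)_{a;ib}+(d'\e)_{ia;b}].\label{err}\ee
\end{lemma}

\begin{proof}
We have $\dot\e_{ab}=D'_a\dot\bt_b-D_b\dot\al_a$. By \eqref{eps} and \eqref{de},
\begin{align*}
D'_a\dot\bt_b&=[A_{ai}-\e_{ai},B_{ib}]+[\psi_i,(d\e)_{a;ib}-R_{ib,aj}\psi_j],\\
D_b\dot\al_a&=[B_{ib}-\e_{ib},A_{ia}]+[\psi_i,R_{bj,ia}\psi_j-(d'\e)_{ia;b}].
\end{align*}
The terms $[A,B]$ cancel in the difference. So do the terms with $R$, because $R_{ib,aj}+R_{jb,ai}$ is symmetric in $i,j$.
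\end{proof}

We record some consequences of $\e=0$. In that case both expressions in \eqref{de} vanish, and expanding the curvature of $\bt+\psi$ gives
\be A_{ab}+B_{ab}=H_{abj}\psi_j+[\psi_a,\psi_b].\label{AB}\ee
Moreover,
\be E_{ica}:=\nabla_iA_{ca}+[\al_i,A_{ca}]=R_{ij,ca}\psi_j+[\psi_i,A_{ca}].\label{E}\ee
For a vector field $v$ and a closed 2-form $\omega$, Cartan's formula reads
\be (d\iota_v\omega)_{ca}=v_i\nabla_i\omega_{ca}+(\nabla'_cv_i)\omega_{ia}+(\nabla'_av_i)\omega_{ci}.\label{Car}\ee
Apply its gauge covariant version to $\dot A=d_\al\dot\al$. For a family of Lax pairs obeying \eqref{flow} we find
\be \dot\psi_a=[\psi_i,A_{ia}-B_{ia}],\qquad \dot A_{ca}=[\psi_i,E_{ica}]+2[A_{ci},A_{ia}].\label{ode}\ee
By \eqref{AB} and \eqref{E}, this is a polynomial \emph{ordinary} differential equation for $(\psi,A)$ at each point of $M$.

\section{Lax pair from a single current}

\subsection{Two algebraic lemmas}

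Let $V$ be a Euclidean space with orthonormal basis $v_i$, and let $\h\subset\so(V)$ be a subalgebra. For $\Phi:V\to\h$ put
\[\phi_{ijl}=\la\Phi_iv_j,v_l\ra,\qquad(\mathsf b\Phi)_{ijl}=\phi_{ijl}+\phi_{jli}+\phi_{lij},\qquad \mathsf t\Phi=\Phi_iv_i,\]
and define $\P(\h)=\ker\mathsf b$, $\P_0(\h)=\ker\mathsf b\cap\ker\mathsf t$. Direct expansion gives
\be \tfrac13|\mathsf b\Phi|^2=\phi_{ijl}\phi_{ijl}-2\phi_{ijl}\phi_{jil},\qquad
\la[\Phi_i,\Phi_j]v_i,v_j\ra=|\mathsf t\Phi|^2-\phi_{ijl}\phi_{jil}.\label{sq}\ee

We call $\h$ \emph{transitive} if its connected group is transitive on the unit sphere. The isotropy algebra of an irreducible symmetric space is transitive exactly when the rank is one. We use Simons' theorem \cite{Sim}: \emph{if $\h$ is irreducible and not transitive, every algebraic curvature tensor with values in $\h$ is $\h$-invariant.}

The next lemma is known from the classifications of Leistner \cite{Lei} and Galaev \cite{Gal}. We include a uniform proof; the use of a root vector of rank two comes from \cite{Gal}.

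\begin{lemma}\label{L2}
Let $\h$ be irreducible and not transitive. Then $\P_0(\h)=0$. If $\P(\h)\ne0$, there is a canonical bracket $\Lambda^2V\to\h$ making $\h\oplus V$ a symmetric pair of compact type and of rank at least two.
\end{lemma}

\begin{proof}
Let $Z_\mu$ be an orthonormal basis of $\h$ for $(Z,Z')=-\tr_VZZ'$. Let $C=-Z_\mu Z_\mu$ be the Casimir element, and let $S=Z_\mu\ot\ad Z_\mu$ act on $V\ot\h$. The second expression in \eqref{sq} is $\la\Phi,S\Phi\ra$, so
\be 1+2S=\tfrac13\mathsf b^*\mathsf b+2\mathsf t^*\mathsf t,\qquad -2S=C_{V\ot\h}-C_V-C_\h.\label{W}\ee

Suppose $\P_0(\h)\neq0$. Then $-2S$ has the eigenvalue $1$ on $V\ot\h_1$ for some simple ideal $\h_1$, with highest root $\theta$. In a tensor product of irreducible modules, $C$ is largest on the Cartan product. Hence $1\le2(\lm,\theta)$ for some highest weight $\lm$ of $V^\bc$. Let $m_\nu=2(\nu,\theta)/(\theta,\theta)$, where $\nu$ runs over the weights of $V^\bc$ with multiplicity. For our scalar product $\sum m_\nu^2=4/(\theta,\theta)$. Therefore
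\[2m_\lm^2\le\sum m_\nu^2\le4m_\lm.\]
So the non-trivial part of $V^\bc$ under the $\mathfrak{sl}_2$ of $\theta$ is one triplet or at most two doublets. The root vector $E_\theta$ is thus skew of rank two, and $E_\theta\ot E_\theta$ satisfies the first Bianchi identity. This tensor has weight $2\theta\ne0$, so its real or imaginary part contradicts Simons' theorem.

If now $\P(\h)\ne0$, then $\mathsf t:\P(\h)\to V$ is an isomorphism of modules, and $2S=C_\h$ on $\P(\h)$. Define the skew map $x\circ y\in\h$ by $(Z,x\circ y)=\la Zx,y\ra$, and put $[x,y]=(1+C_\h)^{-1}x\circ y$. By \eqref{W}, every $\Phi\in\P(\h)$ equals $2[\,\cdot\,,\mathsf t\Phi]$. Hence $[\,\cdot\,,w]\in\P(\h)$ for all $w$. Since $\la[x,w]y,z\ra=\la[y,z]x,w\ra$, this is the Jacobi identity on $V$. The other Jacobi identities express equivariance. The algebra $\h\oplus V$ has no centre and has the invariant scalar product $((1+C_\h)\,\cdot\,,\cdot)\oplus\la\cdot,\cdot\ra$, so it is compact semisimple.
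\end{proof}

From now on $\g=\k\oplus\p$ is an irreducible symmetric pair of compact type with $\k=[\p,\p]$ and $\dim\p\ge3$. Its scalar product is $-\frac12$ times the Killing form. We write $\g_k=\k$ for even $k$ and $\g_k=\p$ for odd $k$. No non-zero element of $\g^\bc$ commutes with $\p$.

Let $e$ be a $\p$-valued 1-form on $M$ which maps $V=(\ker e)^\perp$ isometrically onto $\p$. If $Z_\mu$ is an orthonormal basis of $\k$, then $\ad e_i\ad e_i+\ad Z_\mu\ad Z_\mu=-2$. On $\p$ both terms have the quadratic form $-\sum\la[e_i,x],Z_\mu\ra^2$, so both equal $-1$. In particular,
\be [e_i,[e_i,e_a]]=-e_a.\label{pole}\ee
The linearization of the left side is the following operator on $T^*M\ot\g$:
\be (\M\Phi)_a=[\Phi_i,[e_i,e_a]]+[e_i,[\Phi_i,e_a]+[e_i,\Phi_a]].\label{M}\ee

\begin{lemma}\label{L3}
The operator $\M$ is symmetric, and equals $-1$ on the forms $[x,e]$, $x\in\g$. For $k\ge1$, the operator $k-\M$ is invertible on $T^*M\ot\g_k$. The kernel of $\M$ on $T^*M\ot\k$ is $\P_0:=\P_0(\k)\circ e$, and it vanishes if the rank is at least two.
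\end{lemma}

\begin{proof}
The operator is the Hessian of $-\frac14\sum|[e_i,e_j]|^2$, and
\be -\la\Phi,\M\Phi\ra=\tfrac12\sum\bigl|[\Phi_i,e_j]+[e_i,\Phi_j]\bigr|^2+\la[\Phi_i,\Phi_j],[e_i,e_j]\ra.\label{Q}\ee
Equation \eqref{pole} survives conjugation of $e$ and rotation of $\p$. Hence $\M=-1$ on the forms $[x,e]$ and on skew endomorphisms of $V\simeq\p$. The three blocks $V^\perp\ot\g$, $V\ot\k$, $V\ot\p$ are invariant.

On the first block \eqref{Q} is $\sum|[e_i,\Phi_a]|^2$, which is positive definite. On the second it is $\frac13|\mathsf b\Phi|^2+|\mathsf t\Phi|^2$ by \eqref{sq}. This identifies the kernel, and Lemma \ref{L2} shows that it vanishes in higher rank.

It remains to treat a symmetric endomorphism $\Phi$ of $\p$. Choose the $e_i$ to be eigenvectors, with eigenvalues $\lm_i$. Since $\sum_j|[e_i,e_j]|^2=1$,
\[\la\Phi,(1-\M)\Phi\ra=\sum(\lm_i+\lm_j)^2|[e_i,e_j]|^2\ge0.\]
Equality means that $[\Phi x,y]+[x,\Phi y]=0$ for all $x,y$, that is, $\Phi$ anticommutes with $\k$. A non-zero such $\Phi$ is invertible by irreducibility. Then $Z\mapsto-Z$ is an automorphism of $\k$, so $\k$ is Abelian and $\dim\p\le2$, which we have excluded.
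\end{proof}

\subsection{Existence of the Lax pair}

A \emph{Lax pair with pole $e$} is a family of $\g^\bc$-valued Lax pairs
\be \al=u^{-1}e+\sum_{k\ge0}u^k\al_k,\qquad\bt=\sum_{k\ge0}u^k\bt_k,\label{ser}\ee
convergent for small $u\ne0$, locally uniformly on $M$. If $e$ is injective then so is $\psi$ for small $u$, and \eqref{ZC} is \emph{equivalent} to the field equation.

The parameter $u$ cannot be gauged away. Indeed, a geodesic $X=\gamma(\tau)$ is a $2\pi$-periodic solution with monodromy $\exp(-\pi\psi(\d_\tau\gamma))$. Its spectrum depends on $u$ whenever $e(\d_\tau\gamma)\ne0$.

Let $\Pi$ be the orthogonal projector of $T^*M\ot\g$ onto $\P_0$.

\begin{theorem}[Lax pair]\label{T1}
A Lax pair with pole $e$ exists if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] There is a $\k$-valued 1-form $\bt_0$ with $\nabla_be_a+[\bt_{0,b},e_a]=0$. Equivalently, $J_+=e(\d_+X)$ satisfies \eqref{half} on all solutions, with $a_-=\bt_0(\d_-X)$.
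\item[(ii)] The curvature $F$ of $\bt_0$ satisfies $\Pi F(\cdot,b)=\nabla_b\varphi+[\bt_{0,b},\varphi]$ for some section $\varphi$ of $\P_0$ and all $b$.
\end{enumerate}
If the rank is at least two, condition (ii) is empty.
\end{theorem}

\begin{proof}
\emph{Necessity.} The coefficient of $u^{-1}$ in $\e=0$ is the equation in (i). The $\p^\bc$-part and the imaginary part of $\bt_0$ commute with $\p$, so they vanish. The next coefficient is
\be \e_{0,ab}=F_{ab}-\nabla_b\psi_{0,a}-[\bt_{0,b},\psi_{0,a}]-[\bt_{1,b},e_a].\label{e0}\ee
The projector $\Pi$ is parallel by (i), and kills the last term by Lemma \ref{L3}. This gives (ii).

\emph{Formal solution of the flow.} Assume (i) and (ii), and put $s=u^2/2$. Then \eqref{flow} becomes
\be u\d_u\al_a=u^2[\psi_i,A_{ia}],\qquad u\d_u\bt_b=u^2[\psi_i,B_{ib}].\label{uflow}\ee
We solve it by formal series \eqref{ser} with $\g_k$-valued $\al_k,\bt_k$. The order $u^{-1}$ is \eqref{pole}. By (i) we have $(d_{\bt_0}e)_{ia}=H_{iaj}e_j$, so the order $u^0$ is
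\[(\M\psi_0)_a=H_{aij}[e_i,e_j].\]
The right side is orthogonal to $\P_0$, because $H$ is totally skew. Hence there is a unique solution with $\Pi\psi_0=\varphi$. At order $u^k$, $k\ge1$, the second equation in \eqref{uflow} gives $k\bt_k$ in terms of lower coefficients. The first gives $(k-\M)\al_k$ in terms of these and $\bt_k$. By Lemma \ref{L3}, all coefficients are determined.

\emph{Vanishing of $\e$.} By (i), $\e=\sum_{k\ge0}u^k\e_k$, and $\e_k$ is $\g_k$-valued. Suppose that $\e_k$ is the first non-zero coefficient. Multiply \eqref{err} by $u^2$ and take the order $u^k$. Only the leading poles of $A$, $\psi$ and $D'$ contribute:
\[k\,\e_{k,ab}=[\e_{k,ib},[e_i,e_a]]+[e_i,[e_i,\e_{k,ab}]-[e_a,\e_{k,ib}]].\]
This says that $(k-\M)\e_k(\cdot,b)=0$. By Lemma \ref{L3}, $k=0$ and $\e_0=\Pi\e_0$. But $\Pi\e_0=0$ by \eqref{e0} and (ii). Thus $\e=0$.

\emph{Convergence.} Now \eqref{ode} applies. It shows that the formal power series $Y=(u\psi,u^2A)$ satisfies $u\d_uY=f(u,Y)$, where $f$ is a polynomial with coefficients smooth on $M$. Write $Y=Y^N+Z$, where $Y^N$ is the truncation at degree $N$. Then
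\[Z=(u\d_u)^{-1}\bigl(f(u,Y^N+Z)-u\d_uY^N\bigr),\qquad Z=O(u^{N+1}).\]
On a closed coordinate ball use the norm $\sum\|Z_k\|_{C^l}\rho^k$, with $l$ fixed and $\rho\le1$. On series of order $u^{N+1}$, the operator $(u\d_u)^{-1}$ has norm less than $1/N$. On the ball of radius $2$ about $Y_0$, the map $f$ has a Lipschitz constant independent of $N$ and $\rho$. Taking first $N$ large and then $\rho$ small, we obtain a contraction of the unit ball. Its fixed point is the formal $Z$, since for large $N$ the equation determines the coefficients recursively.

Smooth dependence of ordinary differential equations on their data extends $C^l$-regularity, for every $l$, to the disc obtained for $l=0$. So $\psi$ and $A$ converge. Then $B$ converges by \eqref{AB}, and $\bt$ and $\al$ converge by \eqref{uflow}.
\end{proof}

We comment on some special cases. The normalization of $e$ costs nothing: if a surjective $e$ satisfies (i), then so does $(ee^*)^{-1/2}e$.

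For $\G$-valued currents take $\g=\G\oplus\G$ with $\k$ diagonal, and project the Lax pair to the first summand. For the bi-Yang-Baxter model with $\G\ne\mathfrak{su}(2)$, equation \eqref{half} alone therefore yields a Lax pair, whatever the expression for the 1-form $a_-$. For $\mathfrak{su}(2)$ condition (ii) must be checked as well; the pair of \cite{K14} shows that it holds in that model.

If $M$ is the symmetric space itself and $H=0$, then $F_{ab}=-c^2[e_a,e_b]$ for a constant $c$. The usual Lax pair is $\al=\bt_0+ze$, $\bt=\bt_0+c^2z^{-1}e$. The flow \eqref{flow} gives $ds=-z\,dz/(z^2-c^2)^2$, which is the familiar twist form of this model.

\subsection{Chiral currents}

A \emph{chiral current} is a polynomial in $\d_+X$, with coefficients depending on $X$, which is annihilated by $\d_-$ on all solutions. By \eqref{FE}, this means that its coefficients are $\nabla$-parallel symmetric tensors. Chiral currents are thus the invariant polynomials of the holonomy group of $\nabla$ (cf.\ \cite{HP}).

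Let $M$ be simply connected, and let $TM=V_1\oplus\dots\oplus V_l$ be an orthogonal decomposition into irreducible $\nabla$-parallel subbundles. The partial energy-momentum tensors $\Theta_j=|{\rm pr}_{V_j}\d_+X|^2$ are chiral in every model. All our constructions are gauge covariant, so we allow Lax pairs with values in bundles associated with the holonomy bundle.

\begin{theorem}[One current suffices]\label{T2}
Suppose that some chiral current is not a polynomial in $\Theta_1,\dots,\Theta_l$. Then there is a Lax pair of the form \eqref{ser}, with $e$ injective on some $V_j$ and zero on the other summands. More precisely, one of the following holds.
\begin{enumerate}
\item[(a)] The holonomy representation on $V_j$ is that of an irreducible symmetric space of rank at least two, and the Lax pair is given by Theorem \ref{T1}.
\item[(b)] The Lax pair has values in $\so(V_j)\oplus V_j\simeq\so(\dim V_j+1)$, and has the form $\al=u^{-1}e+\al_0$, $\bt=\bt_0$.
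\end{enumerate}
If the holonomy is irreducible, its zero curvature condition is equivalent to the field equation.
\end{theorem}

\begin{proof}
Let $\h$ be the holonomy algebra, and let $\n_j$ be the ideal acting trivially on all summands other than $V_j$. If every $\n_j$ were transitive on $V_j$, all invariants would be polynomials in the $\Theta_j$. Fix $j$ such that $\n=\n_j$ is not transitive.

Let $\Phi\in\P(\h)$. Evaluating $\mathsf b\Phi=0$ on one vector of $V_i$ and two vectors of another summand gives
\be \Phi(V_i)\subset\n_i\quad\text{for all }i.\label{split}\ee

Suppose that $\P(\n)\ne0$. Since $\n$ is an ideal and the holonomy group is connected, $V_j$ is a sum of isomorphic irreducible $\n$-modules. If there were two or more, the argument for \eqref{split} would give $\P(\n)=0$. Hence $\n$ is irreducible, and Lemma \ref{L2} makes $\n\oplus V_j$ a symmetric pair of rank at least two. Its bracket is canonical, so $\h$ acts on it by derivations preserving both summands. These derivations are inner, hence $\h|_{V_j}=\n$. In a holonomy frame, a constant multiple $e$ of the projection to $V_j$ satisfies (i). This is case (a).

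Suppose that $\P(\n)=0$. By \eqref{split}, the values of every element of $\P(\h)$ act trivially on $V_j$. Let $\mathsf b^+$ be the pseudo-inverse of $\mathsf b:T^*M\ot\h\to\Lambda^3T^*M$. It is parallel. Put $\Phi=-\mathsf b^+H$. By \eqref{RR} we have $\mathsf bR(\cdot,b)=-\nabla_bH$, so
\[R(\cdot,b)-\nabla_b\Phi=(1-\mathsf b^+\mathsf b)R(\cdot,b)\in\P(\h).\]
Let $e$ be the projection to $V_j$, let $\bt_0$ be the connection form of $\nabla$ on $V_j$, and put $\psi_{0,a}=\Phi_a|_{V_j}$. Then $De=0$ and $F_{ab}=D_b\psi_{0,a}$. By \eqref{eps}, the pair in (b) with $\al_0=\bt_0+\psi_0$ has $\e=0$.
\end{proof}

In case (b), the pair $(\al_0,\bt_0)$ is itself flat on solutions. In its parallel frame all components of $J_+$ are chiral, like the parafermions of a gauged WZW model.

\section{The $r$-matrix}

In this section the rank is at least two, $e$ is an isomorphism, and the holonomy algebra of $\nabla$ is all of $\k$. This is case (a) of Theorem \ref{T2} for irreducible holonomy. We use the Lax pair constructed in Theorem \ref{T1}.

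\subsection{Construction}

In a tensor product, the first factor is evaluated at $u$ and the second at $u'$. The operators $D,D'$ act on both factors. We write $\psi_c\cdot{}$ for $\ad\psi_c(u)\ot1+1\ot\ad\psi_c(u')$, and similarly for $A$ and $B$. Put
\[j^+_a=\psi_i\ot A_{ia},\qquad j^-_b=-B_{ib}\ot\psi_i.\]

\begin{lemma}\label{L4}
We have $A_{ca}=\Psi([e_c,e_a])$ for a field of linear maps $\Psi:\k\to\g^\bc$. There is a $\g^\bc\ot\g^\bc$-valued function $r=\sum_{k\ge0}u^kr_k(u')$ on $M$, convergent for $|u|\ll|u'|\ll1$, such that
\be D'r=j^+,\qquad Dr=j^-,\qquad r_0=Z_\mu\ot\Psi(Z_\mu).\label{r}\ee
The first factor of $r_k$ lies in $\g_k^\bc$.
\end{lemma}

\begin{proof}
\emph{The map $\Psi$.} Let $W$ be the kernel of the bracket $\Lambda^2\p\to\k$. By \eqref{de} and (i), $D_bA_{ca}=\la F_{bj},[e_c,e_a]\ra\psi_j$, so $A|_W$ is $D$-parallel. Its lowest Laurent coefficient is therefore a $\k$-equivariant map $W\to\g^\bc$.

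We compare Casimir eigenvalues, as in Kostant \cite{Kos}. The Casimir of $\k$ is $1$ on $\p$, and is $2+\ad e_i\ad e_i<2$ on $\k$. On $\Lambda^2\p$ it sends $x\wedge y$ to $2x\wedge y-2[Z_\mu,x]\wedge[Z_\mu,y]$. The Jacobi identity gives
\[\la[Z_\mu,x]\wedge[Z_\mu,y],z\wedge w\ra=\la[x,y],[z,w]\ra,\]
so the Casimir is $2$ on $W$. Hence $A|_W=0$, which defines $\Psi$.

\emph{Evolution of $j^\pm$.} Let both factors evolve by \eqref{flow}. This means that $u'=\sqrt{t^2+u^2}$ with $t$ fixed. For a pair $\eta=(\eta^+,\eta^-)$ of $\g^\bc\ot\g^\bc$-valued 1-forms put $\chi=\eta^+-\eta^-$ and
\[(\L\eta)^+_a=\psi_c\cdot(d_\al\eta^+)_{ca}-A_{ca}\cdot\chi_c,\qquad
(\L\eta)^-_b=\psi_c\cdot(d_\bt\eta^-)_{cb}-B_{cb}\cdot\chi_c.\]
It is immediate from \eqref{flow} that $(\d_s-\L)(D'r,Dr)=(D'\dot r,D\dot r)$ for any function $r$. We claim that
\be (\d_s-\L)j=(D'\nu,D\nu),\qquad \nu=\dot\bt_c\ot\psi_c-\psi_c\ot\dot\al_c.\label{nu}\ee
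By \eqref{Car}, $(d_\al j^+)_{ca}=\psi_i\ot E_{ica}+A_{ci}\ot A_{ia}+A_{ai}\ot A_{ci}$. Using this and \eqref{ode}, we get
\begin{align*}
\d_sj^+_a={}&(\dot\al_c-\dot\bt_c)\ot A_{ca}+\psi_c\ot\bigl([\psi_i,E_{ica}]+2[A_{ci},A_{ia}]\bigr),\\
\psi_c\cdot(d_\al j^+)_{ca}={}&[\psi_c,\psi_i]\ot E_{ica}+\dot\al_c\ot A_{ca}+[\psi_c,A_{ai}]\ot A_{ci}\\
&+\psi_c\ot[\psi_i,E_{cia}]+A_{ic}\ot[\psi_i,A_{ca}]+A_{ac}\ot\dot\al_c,\\
A_{ca}\cdot(j^+_c-j^-_c)={}&[\psi_c,A_{ai}]\ot A_{ci}+[A_{ai},B_{ic}]\ot\psi_c\\
&-\psi_c\ot[A_{ci},A_{ia}]-B_{ic}\ot[\psi_i,A_{ca}].
\end{align*}
By \eqref{AB} and \eqref{E}, the first expression minus the second plus the third is
\begin{align*}
&\dot\bt_c\ot A_{ac}+\bigl([A_{ai},B_{ic}]-R_{ic,aj}[\psi_i,\psi_j]\bigr)\ot\psi_c\\
&-A_{ac}\ot\dot\al_c-\psi_c\ot[A_{ai},A_{ic}]+\psi_c\ot[\psi_i,E_{ica}-E_{cia}+H_{icj}A_{ja}].
\end{align*}
The first line is $D'_a(\dot\bt_c\ot\psi_c)$. By \eqref{Bi} we have $E_{ica}-E_{cia}+H_{icj}A_{ja}=-D'_aA_{ic}$, so the second line is $-D'_a(\psi_c\ot\dot\al_c)$. This proves the first component of \eqref{nu}. For the second, apply \eqref{sym}, reverse $s$ and exchange the factors. This exchanges $j^+$ with $j^-$ and changes the signs of $\L$ and $\nu$.

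\emph{The function $r$.} At fixed $t$, the function $\nu$ has at most a simple pole at $u=0$. Define
\[r=r_0(t)+\int_0^u\nu\,u\,du,\qquad \eta=j-(D'r,Dr).\]
Then $\dot\eta=\L\eta$. The coefficients of $u^k$ in $r$ and $\eta$ have their first factor in $\g_k^\bc$. The lowest possible coefficients of $\eta$ are
\[\eta^+_{-1,a}=e_i\ot A_{ia}-[e_a\ot1,r_0],\qquad \eta^-_{0,b}=-F_{jb}\ot\psi_j-D_br_0,\]
evaluated at $u=0$. The first vanishes by the definition of $r_0$. Consequently
\[[e_a\ot1,D_br_0]=e_i\ot D_bA_{ia}=R_{bj,ia}\,e_i\ot\psi_j=-[e_a,F_{jb}]\ot\psi_j\]
for all $a$, and the second vanishes too.

Suppose that $\eta=O(u^k)$ with $k\ge0$. The order $u^k$ of $u\d_u\eta=u^2\L\eta$ gives first $k\eta^-_k=0$, hence $\eta_k^-=0$, and then $(k-\M\ot1)\eta_k^+=0$. By Lemma \ref{L3} and induction, $\eta=0$. Substituting $t=u'\sqrt{1-u^2/u'^2}$ gives the stated expansion.
\end{proof}

\subsection{Involution and the spectral curve}

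On the cylinder, the class functions of the monodromy of $L_\sigma=\frac12(L_+-L_-)$ are conserved. Below, $r$ plays the role of Maillet's $r$-matrix \cite{Mai}. The idea of recovering a curve from a Lie algebra of Laurent series goes back to Cherednik (see \cite{Abe}), and the trace identity we use is Razmyslov's. When $\g=\G\oplus\G$, part (b) refers to the projection to $\G$.

\begin{theorem}[Strong integrability]\label{T3}
(a) The class functions of the monodromy Poisson commute for all small non-zero values of the spectral parameter.

(b) Let the metric and $H$ be real-analytic. Locally on $M$ there are a compact Riemann surface $\Sigma$ and a holomorphic map from the $u$-disc to $\Sigma$ with the following property. In the adjoint representation, the Lax pair is gauge equivalent to one whose matrix entries, at each point of $M$, are meromorphic functions on $\Sigma$.
\end{theorem}

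\begin{proof}
(a) Describe a variation of the Cauchy data by
\[\xi=\delta X,\qquad Y=\tfrac12(\nabla_\delta\d_+X+\nabla'_\delta\d_-X)=\nabla^0_\delta\d_\tau X+\tfrac12T(\xi,\d_\sigma X).\]
The symplectic form, including its Wess-Zumino part, is $\oint(\la\xi_1,Y_2\ra-\la\xi_2,Y_1\ra)$. We have
\[\delta L_+=A(\xi,\d_+X)+D'_+(\al(\xi)),\qquad\delta L_-=B(\xi,\d_-X)+D_-(\bt(\xi)).\]
Subtract the gauge variation with parameter $\frac12(\al+\bt)(\xi)$ and use $\e=0$. What remains of $\delta L_\sigma$ is
\[\tfrac12\psi(Y)+\tfrac14q(\xi),\qquad q=A(\cdot,\d_+X)-B(\cdot,\d_-X).\]
A class function $I$ of the monodromy varies by $\oint\la\Lambda,\delta L_\sigma\ra$, where $\Lambda$ is periodic and $\d_\sigma\Lambda+[L_\sigma,\Lambda]=0$. Gauge variations do not contribute. Hence $\{I(u),I'(u')\}$ is a constant multiple of
\[\oint\la\Lambda\ot\Lambda',\psi_i\ot q_i-q_i\ot\psi_i\ra .\]
By \eqref{eps} and \eqref{r},
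\[\psi_i\ot q_i-q_i\ot\psi_i=(D'_+-D_-)(2r+\psi_i\ot\psi_i).\]
The integrand is thus a total $\sigma$-derivative. This proves (a) for $|u|\ll|u'|$, and analytic continuation gives the rest.

(b) Work in a connected analytic chart with analytic $e$ and $\bt_0$. Every Laurent coefficient constructed above is then analytic on the chart.

\emph{A Lie algebra of Laurent series.} The order $u^k$ of $D'r=j^+$ is
\be [e_a\ot1,r_{k+1}]+\d_ar_k+[1\ot\al_a,r_k]=\psi_{k,i}\ot A_{ia}-\sum_{l=0}^k[\al_{l,a}\ot1,r_{k-l}].\label{rec}\ee
Only the variable $u'$ is left, and we rename it $u$. Let $\Omega_k\in\g_k\ot\g_k$ be the inverse scalar product. Invariance gives $[e_a\ot1,\Omega_{k+1}]+[1\ot e_a,\Omega_k]=0$. So \eqref{rec} and induction give $r_k=u^{-k-2}(\Omega_k+O(u))$. Pairing the first factor with $x\in\g_k$ yields a series
\[\lm_k(x)=u^{-k-2}(x+O(u)).\]
Let $\N$ be the module over complex functions on the chart generated by these series, and let $\N_m$ be its space of values at $m$. Every non-zero element of $\N_m$ has a pole.

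By \eqref{rec}, $D'_a\lm_k(x)-\lm_{k+1}([e_a,x])$ is a combination of $\lm_0,\dots,\lm_k$. Since $[\p,\g_k]=\g_{k+1}$, the module $\N$ is the smallest $D'$-stable module containing the components of $A$. Now $\ad A$ is a commutator of covariant derivatives. Therefore $\{\lm\in\N:[\lm,\N]\subset\N\}$ is also such a module, and $\N_m$ is a Lie algebra. Subtracting the two differential equations in \eqref{r} also gives
\be [\psi_a,\N_m]\subset\N_m+{\rm span}_\bc\{\psi_i\}.\label{psiN}\ee

\emph{The curve.} If $\g=\G\oplus\G$, project to $\G$. This preserves orders of poles, because the coefficient of $u^k$ in an element of $\N_m$ lies in $\g_k^\bc$. We may thus assume that $\g^\bc$ is simple, of dimension $n$.

Let $\mathcal A$ be the associative $\bc$-algebra generated by $\ad\N_m$, and let $\O_m$ be the unital $\bc$-algebra generated by its traces. Over the field $\mathbb K$ of convergent Laurent series, $\N_m$ spans $\g\ot\mathbb K$. By Burnside's theorem, $\mathcal A$ spans the full matrix algebra. The Capelli polynomial
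\[c(X;Y)=\sum_\pi{\rm sgn}(\pi)\,Y_0X_{\pi(1)}Y_1\cdots X_{\pi(n^2)}Y_{n^2}\]
does not vanish identically on $n\times n$ matrices. Since it is alternating in $n^2$ variables,
\[\sum_lc(X_1,\dots,UX_l,\dots,X_{n^2};Y)=n\,(\tr U)\,c(X;Y).\]
Its values on $\mathcal A$ therefore span a non-zero ideal $\mathcal I$ with $\O_m\mathcal I\subset\mathcal I$. Hence $\mathcal I\N_m\subset\N_m$ is an $\O_m$-module which spans $\g\ot\mathbb K$.

No non-zero $f\in\O_m$ vanishes at $u=0$, since its powers would produce non-zero regular elements of $\N_m$. So the subspace $\O_m^{\le d}$ of elements with pole order at most $d$ is finite-dimensional. Take $f=\tr(\ad\lm_0(x))^2$ with $0\neq x\in\k$; it has a pole of order four. Choose an element of least pole order in each class modulo four that occurs. These elements generate $\O_m$ as a $\bc[f]$-module. The fraction field $\mathbb F\subset\mathbb K$ of $\O_m$ is therefore the function field of a compact Riemann surface $\Sigma$. The inclusion into $\mathbb K$ defines the map from the disc.

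This field does not depend on $m$. Indeed, the trace of a product of operators $\ad\lm_k(x)$ has bounded pole order $d$ on the chart. Since $\N$ is $D'$-stable, all derivatives of this trace at a point $m_0$ lie in $\O_{m_0}^{\le d}$. By analyticity, so do all its values.

\emph{The gauge.} Choose $n$ of the series $\lm_k(x)$ with independent leading coefficients $x$, and use them as a frame. Killing products of elements of $\N_m$ lie in $\O_m$, so every element of $\N_m$ has coordinates in $\mathbb F$. Thus the connection $d+\ad\al$ has entries in $\mathbb F$.

Finally, let $\lm\in\mathcal I\N_m$. Since $\O_m$ is infinite-dimensional, \eqref{psiN} gives a non-zero $f\in\O_m$ with $f[\psi_a,\lm]\in\N_m$. Such elements $\lm$ span $\g\ot\mathbb K$. Hence $\ad\psi$, and with it $d+\ad\bt$, has entries in $\mathbb F$ as well.
\end{proof}

\section{Conclusions and outlook}

In rank at least two, the Lax pair of the bi-Yang-Baxter model is a consequence of the reduced holonomy of one connection with torsion, and every target with such a reduction has a Lax pair. When the holonomy is the full isotropy group, the $r$-matrix and, for analytic targets, the spectral curve can also be recovered from the metric and the 3-form.

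Several questions remain open. We have not classified the targets, and we obtain the Lax pair by a convergent recursion, not in closed form. It is natural to ask whether all models of Section 4 arise from four-dimensional Chern-Simons theory with the 1-form $ds$. Theorem \ref{T3} is not proved in rank one, for reducible holonomy, or in case (b) of Theorem \ref{T2}. Finally, we have used only chiral currents of first order. Conservation laws with higher derivatives may account for condition (ii) of Theorem \ref{T1}.

\end{document}
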